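\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fX}{\mathsf{X}}
\newcommand{\fW}{\mathsf{W}}
\newcommand{\rev}{\rightleftharpoons}
\newcommand{\one}{\bm{1}}
\newcommand{\mN}{\mathcal{N}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Multistationarity without bistability]{On multistationarity without bistability in reversible mass action networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a reversible mass action network which admits multiple positive equilibria must, for some rate constants, admit two stable ones. The answer is no. We give an explicit network of four reversible reactions on two species which admits three nondegenerate positive equilibria, but for which, whenever there is more than one positive equilibrium, all of them are unstable and almost every solution approaches a periodic orbit. The proof reduces the equilibrium problem to a scalar equation, and shows that multiple roots occur only close to a triple root lying in the unstable region. We also find exactly the sizes of network for which the implication is valid: for reversible networks of rank $r$ with $m$ reversible reactions, multistationarity always implies bistability if and only if $r=1$, $m\leq 3$ or $m=r$.

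\vspace{0.4cm}
\noindent
{\bf MSC.} 92E20, 34D20, 37G10, 37C25
\end{abstract}

\maketitle

\section{Introduction}

A reaction network can act as a switch if it has two stable equilibria. What most of the available theory detects, however, is {\bf multistationarity}, the existence of two or more positive equilibria regardless of their stability. Passing from multistationarity to {\bf bistability} is a recognised difficulty. Joshi and Shiu \cite{JS} raise the problem of finding general criteria for bistability, and Feliu and Helmer \cite{FH} describe deciding it as a hard open problem. Answers are known for certain small networks \cite{JS,TX}, and for networks where symbolic computation and model reduction succeed \cite{TF}.

There are simple multistationary networks which are not bistable, because the second attractor lies on the boundary of the orthant or at infinity. Reversibility removes this obstruction. Weakly reversible systems have a positive equilibrium in each positive stoichiometric class \cite{Boros}, and are permanent: see \cite{CNP} for two species, and the recent preprint \cite{OAI} for the general case. For dissipative systems without boundary equilibria, a degree argument shows that an equilibrium of the ``wrong'' index is generically accompanied by two of the index of a sink \cite{CFMW}. These two may well be unstable at given rate constants. But the rate constants are free: we can, for example, make any species fast without altering the equilibrium structure. It is thus natural to ask whether every multistationary reversible network is bistable. To our knowledge, neither a proof nor a counterexample has appeared.

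We show that the answer is negative, and determine for which ranks and numbers of reactions it is positive. A counterexample requires control of all rate constants at once. We obtain this by replacing the mass action equations with equations in the reaction fluxes, in the spirit of Clarke's convex parameters \cite{Clarke} and of the Gale dual, or alternative, equations used in \cite{FH,BF}. The alternative equation fixes the number and degeneracy of equilibria, but does not depend on how coordinate axes are placed relative to the reaction diagram. Stability does depend on this, and we exploit the difference.

Section~\ref{secex} presents the main example. Section~\ref{secprelim} collects definitions and three elementary lemmas, and Section~\ref{secalt} derives the alternative equation for the example. The main results, Theorems~\ref{thmplanar} and~\ref{thmclass}, are stated and proved in Section~\ref{secmain}. Section~\ref{seccor} contains corollaries and closing remarks.

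\section{Motivating examples}
\label{secex}

The first example shows the usual effect of making a network reversible.

\begin{example}
The network $\mathsf{0}\rev\fX$, $2\fX\to3\fX$ gives $\dot x=k_1-k_2x+k_3x^2$. It admits two positive equilibria, but the larger is unstable and solutions starting above it are unbounded. Adding $3\fX\to2\fX$ with a small rate constant gives Schl\"ogl's network, and creates a second stable equilibrium.
\end{example}

The next network is reversible, and yet has no second stable equilibrium for any rate constants.

\begin{example}
\label{exmain}
Given an integer $N\geq10^4$, let $\mN_N$ be the network
\[
\begin{array}{rcl}
(15N-1)(\fX_1+\fX_2)&\rev&(2N-1)\fX_1+(N-1)\fX_2\,,\\
25N(\fX_1+\fX_2)&\rev&18N\,\fX_1+17N\,\fX_2\,,\\
9N(\fX_1+\fX_2)&\rev&14N\,\fX_1+13N\,\fX_2\,,\\
(13N+1)(\fX_1+\fX_2)&\rev&(24N+1)\fX_1+(23N+1)\fX_2\,.
\end{array}
\]
Write $k_i^+$ and $k_i^-$ for the forward and backward rate constants of the $i$th reaction. We will see that:
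\begin{itemize}
\item[(i)] there are three nondegenerate positive equilibria when $k^+=(25N,1,1,25N)$ and $k^-=(1,25N,25N,1)$;
\item[(ii)] for any rate constants giving more than one positive equilibrium, no positive equilibrium is stable.
\end{itemize}
The idea is as follows. Equilibria correspond to roots of a function of $t=N\log(x_1x_2)$. With $\eta=1/N$, the part of this function which comes from the forward reactions $1,4$ and the backward reactions $2,3$ is
\[
k_4^+k_3^-e^{\eta t}-3k_1^+k_3^-e^{(2-\eta)t}+3k_4^+k_2^-e^{(4+\eta)t}-k_1^+k_2^-e^{(6-\eta)t}\,.
\]
For $\eta=0$ and unit rate constants this is $(1-e^{2t})^3$. A small positive $\eta$ splits the triple root. The exponents are chosen so that multiple equilibria arise in no other way, and so that both species are self-activating near the triple root. Making a species fast then cannot stabilise any of the equilibria.
\end{example}

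\section{Preliminaries}
\label{secprelim}

\subsection{Notation}
We write $\R^n_+$ for the open positive orthant, $\one$ for a vector of ones, and $\adj M$ for the adjugate of a square matrix $M$. Logarithms of vectors are taken entrywise, and $x^y:=\prod_sx_s^{y_s}$.

\subsection{Basic definitions on reversible networks}
A {\bf reversible network} on $n$ species consists of $m$ reactions $y_i\rev y_i+\gamma_i$, where $y_i$ and $y_i+\gamma_i$ are distinct vectors of nonnegative integers. Given rate constants $k_i^\pm>0$, the mass action system is
\begin{equation}
\label{eqODE}
\dot x=\sum_{i=1}^m j_i\gamma_i\,,\qquad j_i:=v_i^+-v_i^-,\quad v_i^+:=k_i^+x^{y_i},\quad v_i^-:=k_i^-x^{y_i+\gamma_i}\,.
\end{equation}
We call $j$ the {\bf net flux}. Either direction of a reaction may be taken as the forward one. Let $\Gamma$ be the matrix with columns $\gamma_i$, and let $S$ be its image. The {\bf rank} of the network is $r=\dim S$, and the network has {\bf full rank} if $r=n$. The sets $(x+S)\cap\R^n_+$ are the {\bf stoichiometric classes}.

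All equilibria in this paper are positive. An equilibrium is {\bf stable} if all eigenvalues of the Jacobian matrix on $S$ have negative real part. It is {\bf unstable} if some eigenvalue has positive real part, in which case it is not even Lyapunov stable. A network is {\bf multistationary} (resp., {\bf bistable}) if, for some rate constants, some class contains two equilibria (resp., two stable equilibria).

Let $\xi=\log x$, and write $F(\xi)$ for the right-hand side of \eqref{eqODE}. Define
\begin{equation}
\label{eqK}
K:=-\partial_\xi F=\sum_i\gamma_i\big(v_i^-(y_i+\gamma_i)-v_i^+y_i\big)^\top=-\sum_ij_i\gamma_iy_i^\top+\sum_iv_i^-\gamma_i\gamma_i^\top\,.
\end{equation}
The Jacobian matrix of \eqref{eqODE} is $-K\diag(1/x)$. We use two standard observations \cite{Clarke}.
\begin{itemize}
\item Any positive $v^\pm$ with $\Gamma(v^+-v^-)=0$ are the rates at an equilibrium: take $k^\pm=v^\pm$ and $x=\one$.
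\item Given $z\in\R^n_+$, divide $k_i^+$ by $z^{y_i}$ and $k_i^-$ by $z^{y_i+\gamma_i}$. This multiplies every equilibrium entrywise by $z$, and leaves its matrix $K$ unchanged. We call this {\bf rescaling the species}.
\end{itemize}

\subsection{Three elementary lemmas}
The first lemma is a form of the degree argument in \cite{CFMW}. For reversible networks of full rank it has a short direct proof.

\begin{lemma}
\label{lemdegree}
Consider a reversible network of full rank.
\begin{itemize}
\item[(a)] As the rate constants range over a compact subset of $\R^{2m}_+$, the zeros of $F$ remain bounded.
\item[(b)] If some equilibrium has $\det K<0$, then there are arbitrarily small perturbations of the rate constants giving at least two equilibria with $\det K>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that there are zeros $\xi_\nu$ with $|\xi_\nu|\to\infty$ and $\xi_\nu/|\xi_\nu|\to e$. If $\gamma_i\cdot e>0$, then $v_i^-/v_i^+\to\infty$, and if $\gamma_i\cdot e<0$, then $v_i^-/v_i^+\to0$. In either case $(\gamma_i\cdot e)j_i<0$ for large $\nu$. Some $\gamma_i\cdot e$ is nonzero, so $e\cdot F(\xi_\nu)<0$, a contradiction.

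(b) By (a), the degree of $-F$ on large balls is independent of the rate constants. When these all equal $1$, we have
\[
\xi\cdot F=\sum_i(\gamma_i\cdot\xi)e^{y_i\cdot\xi}(1-e^{\gamma_i\cdot\xi})<0\quad\mbox{for }\xi\neq0\,,
\]
so the degree is $1$. The derivative of $F$ with respect to the rate constants is surjective. By Sard's theorem, for almost all rate constants all zeros are nondegenerate, and then $\sum\operatorname{sign}\det K=1$. An equilibrium with $\det K<0$ survives small perturbations, and the claim follows.
\end{proof}

\begin{lemma}
\label{lemscalar}
Let $P=\sum P_i$ and $Q=\sum Q_i$ be finite sums of positive analytic functions on an open interval. Suppose that each $P_i/Q_i$ tends to $\infty$ at the left end and to $0$ at the right end. If $P/Q$ is not strictly decreasing, then for some $c>0$ the function $cP-Q$ has two zeros at which its derivative is negative.
\end{lemma}

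\begin{proof}
The function $P/Q$ has the same limits as the $P_i/Q_i$. It is analytic, nonconstant and not strictly decreasing, so it has positive derivative on some subinterval. Choose a regular value $1/c$ attained in this subinterval. Then $P/Q$ crosses the level $1/c$ downwards both further to the left and further to the right.
\end{proof}

The third lemma compares two equilibria in a network with at most one independent net flux. For fixed $j\in\ker\Gamma$ with $j\geq0$, and $\rho\in\R^m_+$, put
\begin{equation}
\label{eqKrho}
K_0:=-\sum_ij_i\gamma_iy_i^\top,\qquad K(\rho):=K_0+\sum_i\rho_i\gamma_i\gamma_i^\top\,.
\end{equation}
By \eqref{eqK}, $K(\rho)$ is the matrix $K$ at an equilibrium with $v^-=\rho$ and $v^+=j+\rho$. Define the {\bf affinities}
\[
\alpha_i:=\log(v_i^+/v_i^-)=\log(k_i^+/k_i^-)-\gamma_i\cdot\xi\,,
\]
and let $\varphi(\alpha):=\log(1-e^{-\alpha})$ for $\alpha>0$. The derivative $\varphi'(\alpha)=1/(e^\alpha-1)$ is positive and decreasing. When $j_i>0$ we have
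\begin{equation}
\label{eqphi}
\log j_i=\log k_i^++y_i\cdot\xi+\varphi(\alpha_i)\,,\qquad v_i^-=j_i\,\varphi'(\alpha_i)\,.
\end{equation}

\begin{lemma}
\label{lemmean}
Suppose that $\dim\ker\Gamma\leq1$. Let $x,x'$ be equilibria for the same rate constants, with net fluxes $j,j'$, and orient the reactions so that $j\geq0$. Put $q=\log x'-\log x$. Then $j'=\lambda j$ for some $\lambda>0$, and there exists $\bar\rho\in\R^m_+$ with $K(\bar\rho)q=0$. Moreover, $v_i^-(x)<\bar\rho_i$ whenever $j_i>0$ and $\gamma_i\cdot q>0$.
\end{lemma}

\begin{proof}
Let $\alpha,\alpha'$ be the affinities at $x,x'$, so that $\alpha_i'=\alpha_i-\gamma_i\cdot q$. Then $c\cdot\alpha=c\cdot\alpha'$ for all $c\in\ker\Gamma$. Also $\alpha_i$ has the sign of $j_i$, and $\alpha_i'$ that of $j_i'$. If $j=0$, then $j'\cdot\alpha'=j'\cdot\alpha=0$, so $j'=0$. If $j\neq0$, then $j'=\lambda j$ for some real $\lambda$, and $j\cdot\alpha'=j\cdot\alpha>0$ forces $\lambda>0$.

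If $j_i>0$, subtract the instances of \eqref{eqphi} at the two equilibria. The mean value theorem gives
\[
j_i\log\lambda=j_i\,y_i\cdot q-\bar\rho_i\,\gamma_i\cdot q\,,
\]
where $\bar\rho_i$ is $j_i$ times a value of $\varphi'$ between $\alpha_i$ and $\alpha_i'$. When $\alpha_i'<\alpha_i$, this exceeds $j_i\varphi'(\alpha_i)=v_i^-(x)$. If $j_i=0$, then $\gamma_i\cdot q=0$, and the same identity holds with $\bar\rho_i=1$. Multiplying by $\gamma_i$ and summing gives $K(\bar\rho)q=0$.
\end{proof}

\section{The planar network: original and alternative equations}
\label{secalt}

We return to $\mN_N$. Put $\eta=1/N\leq10^{-4}$ and
\[
u=(-2,-1,1,2),\qquad a=(1-\eta,\,11,\,-5,\,-1+\eta),\qquad b=a+6u=(-11-\eta,\,5,\,1,\,11+\eta)\,.
\]
For $s=1,2$, the coefficient of $\fX_s$ in the $i$th reaction is $N(a_i+14)$ on the left and $N(b_i+14-s)$ on the right. Hence $\gamma_i=N(6u_i-1,\,6u_i-2)$, and the network has full rank.

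In the coordinates $t=N\log(x_1x_2)$ and $p=(x_1x_2^2)^{-N}$, the rates are
\[
v_i^+=k_i^+e^{(a_i+14)t},\qquad v_i^-=p\,k_i^-e^{(b_i+14)t}\,,
\]
and the equilibrium conditions are $\sum_ij_i=\sum_iu_ij_i=0$. The first of these determines $p$ uniquely from $t$. To express the second, define probability vectors and their means by
\[
\pi_i^+(t)=\frac{k_i^+e^{a_it}}{\sum_lk_l^+e^{a_lt}},\qquad
\pi_i^-(t)=\frac{k_i^-e^{b_it}}{\sum_lk_l^-e^{b_lt}},\qquad
\mu_\pm(t)=\sum_iu_i\pi_i^\pm(t)\,.
\]
Equilibria are then in bijection with the solutions of the {\bf alternative equation}
\[
g(t):=\mu_+(t)-\mu_-(t)=0\,.
\]
Write $E_\pm$ and $\Cov_\pm$ for expectation and covariance with respect to $\pi^\pm$. Differentiating,
\[
\mu_+'=C_+:=\Cov_+(u,a),\qquad\mu_-'=C_-:=\Cov_-(u,b),\qquad g'=C_+-C_-\,.
\]

At an equilibrium, let $\mu=\mu_+=\mu_-$, $V=\sum_iv_i^+=\sum_iv_i^-$, and $\delta=E_-b-E_+a$. By \eqref{eqK}, for $s,s'\in\{1,2\}$,
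\begin{align}
K_{ss'}&=N^2V\Big(E_-\big[(6u-s)(b+14-s')\big]-E_+\big[(6u-s)(a+14)\big]\Big)\nonumber\\
&=N^2V\big(-6g'+(6\mu-s)(\delta-s')\big)\,.\label{eqKplanar}
\end{align}
It follows that $\det K=-6N^4V^2g'$. Thus nondegenerate equilibria correspond to simple roots of $g$.

\begin{lemma}
\label{lemdescartes}
The function $g$ is positive near $-\infty$ and negative near $+\infty$. It has at most three real roots, counted with multiplicity.
\end{lemma}

\begin{proof}
Up to a positive factor, $g(t)=\sum_{i\neq l}(u_i-u_l)k_i^+k_l^-e^{(a_i+b_l)t}$. The positive terms have exponents
\[
-16-\eta,\quad-12,\quad-\eta,\quad0,\quad\eta,\quad4+\eta\,,
\]
and the negative terms have exponents
\[
2-\eta,\quad6-\eta,\quad6+\eta,\quad12,\quad12,\quad22+\eta\,.
\]
In order of increasing exponent, the coefficients start positive and change sign three times. Now apply Descartes' rule of signs for exponential sums.
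\end{proof}

\section{Main results}
\label{secmain}

\begin{theorem}
\label{thmplanar}
Let $N\geq10^4$. The network $\mN_N$ has at most three equilibria for any rate constants, and three nondegenerate equilibria for some rate constants. Whenever it has more than one equilibrium, both diagonal entries of the Jacobian matrix are positive at every equilibrium, and so every equilibrium is unstable. In particular, $\mN_N$ is multistationary but not bistable.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lemdescartes}. Take $k^+=(25N,1,1,25N)$ and $k^-=(1,25N,25N,1)$. Then $\mu_\pm(0)=0$, and Lemma~\ref{lemcentre} below gives $g'(0)\geq2\eta-(11+32)\eta/25>0$. By Lemma~\ref{lemdescartes}, there are exactly three roots, all simple.

Now take any rate constants for which $g$ has at least two roots. Two consecutive roots cannot both have $g'<0$, so some root has $g'\geq0$. By Lemma~\ref{lemwindow} below, $K_{11}<0$ and $K_{22}<0$ at every equilibrium. The diagonal entries of the Jacobian matrix are $-K_{ss}/x_s$, so its trace is positive.
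\end{proof}

\begin{theorem}
\label{thmclass}
Let $1\leq r\leq m$. The following are equivalent:
\begin{itemize}
\item[(a)] Every multistationary reversible network of rank $r$ with $m$ reversible reactions is bistable.
\item[(b)] $r=1$, or $m\leq3$, or $m=r$.
\end{itemize}
When (b) fails, there is a multistationary network of this size for which, whatever the rate constants, all but at most one of the equilibria in each class are unstable.
\end{theorem}

\begin{proof}
That (b) implies (a) is proved in Lemmas~\ref{lemrankone} and~\ref{lemthree} below.

Suppose that (b) fails. If $m\geq r+2$, start from $\mN_N$. If $m=r+1$, then $r\geq3$, and we start from the network of Lemma~\ref{lemonecycle} below. Raise the rank to $r$ by adding reactions $\mathsf{0}\rev\fW$, each with a new species $\fW$. Each of these adds an independent linear equation with a unique, stable, equilibrium. Then raise the number of reactions to $m$ by adding copies of the first reaction, each with a new species added to both sides. These species are constant on each class, so the copies merely alter the effective rate constants of the first reaction. Both operations preserve the properties claimed.
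\end{proof}

\begin{remark}[minimality]
By Theorem~\ref{thmclass}, no reversible network which is multistationary but not bistable has fewer species, smaller rank, or fewer reactions than $\mN_N$. The case $m=r$ of the theorem is vacuous, as these networks are not multistationary.
\end{remark}

We now prove the lemmas used in the two theorems.

\subsection{Locating the multiple equilibria of $\mN_N$}
We first show that a root with $g'\geq0$ must have $\mu$ close to $0$.

\begin{lemma}
\label{lempairs}
Let $\pi^+$ and $\pi^-$ be strictly positive probability vectors under which $u$ has the same mean $\mu$. If $\mu^2\geq4\eta/3$, then $C_+<C_-$.
\end{lemma}

\begin{proof}
The probability vectors with mean $\mu$ form a polytope, on which $\Cov(u,a)=\sum_i\pi_i(u_i-\mu)a_i$ and $\Cov(u,b)$ are linear. Each vertex is supported on a pair $\{i,l\}$ with $i<l$ and $u_i\leq\mu\leq u_l$. At this vertex the two covariances are
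\[
P_{il}=(\mu-u_i)(u_l-\mu)\,\sigma_{il},\qquad Q_{il}=(\mu-u_i)(u_l-\mu)(\sigma_{il}+6)\,,
\]
where the slopes $\sigma_{il}=(a_l-a_i)/(u_l-u_i)$ are
\[
\sigma_{12}=10+\eta,\quad\sigma_{13}=-2+\tfrac{\eta}{3},\quad\sigma_{14}=-\tfrac{1-\eta}{2},\quad
\sigma_{23}=-8,\quad\sigma_{24}=-4+\tfrac{\eta}{3},\quad\sigma_{34}=4+\eta\,.
\]
A strictly positive vector can be written as a convex combination of vertices with positive weight on the pair $\{1,4\}$, and $P_{14}<Q_{14}$. It therefore suffices to show that every $P$ which occurs is at most every $Q$ which occurs.

{\bf Case 1: $\mu=-1-\tau$ with $0<\tau<1$.} The pairs are $12,13,14$. After division by $\mu+2$, the largest $P$ is $(10+\eta)\tau$. The $Q$ become $(16+\eta)\tau$, $(4+\eta/3)(2+\tau)$ and $(11+\eta)(3+\tau)/2$, each of which is at least $12\tau$.

{\bf Case 2: $\mu=1+\tau$ with $0<\tau<1$.} The pairs are $34,24,14$. After division by $2-\mu$, the largest $P$ is $(4+\eta)\tau$. The $Q$ become $(10+\eta)\tau$, $(2+\eta/3)(2+\tau)$ and $(11+\eta)(3+\tau)/2$, each of which is at least $6\tau$.

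{\bf Case 3: $|\mu|\leq1$.} The pairs $23,13,24,14$ give all the vertices. The least $Q$ is $Q_{23}=-2(1-\mu^2)$, as the others are nonnegative. Clearly $P_{23}\leq Q_{23}$. The inequalities
\[
(2-\eta/3)(2+\mu)\geq2(1+\mu),\qquad(4-\eta/3)(2-\mu)\geq2(1-\mu)
\]
give $P_{13}\leq Q_{23}$ and $P_{24}\leq Q_{23}$. Finally,
\[
Q_{23}-P_{14}=\tfrac32\mu^2-2\eta+\tfrac12\eta\mu^2\geq0\,.\qedhere
\]
\end{proof}

Near $\mu=0$ we need finer information. Let $\omega_+=\pi_2^++\pi_3^+$ and $\omega_-=\pi_1^-+\pi_4^-$. These are the weights of the four directed reactions which do not contribute to the triple root in Example~\ref{exmain}.

\begin{lemma}
\label{lemcentre}
Suppose that $|\mu_+|,|\mu_-|\leq0.1$. Then, for some $\kappa_+\in[2,11]$ and $\kappa_-\in[16,32]$,
\[
C_+=-\tfrac12(1-\eta)(4-\mu_+^2)-\kappa_+\omega_+,\qquad C_-=-2(1-\mu_-^2)+\kappa_-\omega_-\,.
\]
In particular,
\begin{equation}
\label{eqgprime}
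g'\leq2\eta+\tfrac12\mu_+^2-2\mu_-^2-2\omega_+-16\omega_-\,.
\end{equation}
If also $\mu_+=\mu_-$, then $|\delta-3|\leq0.16+11\omega_++19\omega_-$.
\end{lemma}

\begin{proof}
We have
\[
a=-\tfrac{1-\eta}{2}u+\big(0,\tfrac{21+\eta}{2},-\tfrac{9+\eta}{2},0\big),\qquad
b=3\cdot\one-2u+(-18-\eta,\,0,\,0,\,12+\eta)\,.
\]
The bound on $\delta$ follows on taking expectations. The variance of $u$ is $4-\mu_+^2-3\omega_+$ under $\pi^+$, and $1-\mu_-^2+3\omega_-$ under $\pi^-$. Hence
\begin{align*}
C_+&=-\tfrac{1-\eta}{2}(4-\mu_+^2)-\pi_2^+\tfrac{(1+\mu_+)(21+\eta)-3(1-\eta)}{2}-\pi_3^+\tfrac{(1-\mu_+)(9+\eta)-3(1-\eta)}{2}\,,\\
C_-&=-2(1-\mu_-^2)+\pi_1^-\big[(2+\mu_-)(18+\eta)-6\big]+\pi_4^-\big[(2-\mu_-)(12+\eta)-6\big]\,.
\end{align*}
The coefficients of $-\pi_2^+$ and $-\pi_3^+$ lie in $[2,11]$, and those of $\pi_1^-$ and $\pi_4^-$ lie in $[16,32]$.
\end{proof}

\begin{lemma}
\label{lemwindow}
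Suppose that $g(t_0)=0$ and $g'(t_0)\geq0$. Then every root of $g$ lies within $R:=1/25$ of $t_0$, and at every root
\begin{equation}
\label{eqtheta}
-6g'+(6\mu-\theta)(\delta-\theta)<0\quad\mbox{for all }\theta\in[1,2]\,.
\end{equation}
In particular, $K_{11}<0$ and $K_{22}<0$ at every equilibrium.
\end{lemma}

\begin{proof}
Let $\mu_0=\mu_\pm(t_0)$. By Lemma~\ref{lempairs}, $\mu_0^2<4\eta/3$, so $|\mu_0|<0.012$. By \eqref{eqgprime}, $\omega_+(t_0)\leq\eta$ and $\omega_-(t_0)\leq\eta/8$.

Let $h=t-t_0$ with $|h|\leq R$. The entries of $a$ differ from one another by less than $23$, as do those of $b$. So each $\pi_i^\pm$ exceeds its value at $t_0$ by at most a factor $e^{23R}<3$. This gives $\omega_+\leq3\eta$ and $\omega_-\leq3\eta/8$. As long as $|\mu_\pm|\leq0.1$, Lemma~\ref{lemcentre} now gives
\begin{equation}
\label{eqspeed}
-2.01\leq C_\pm\leq-1.97\,.
\end{equation}
Since $\mu_\pm'=C_\pm$ and $0.012+2.01R<0.1$, both $|\mu_\pm|\leq0.1$ and \eqref{eqspeed} hold for all $|h|\leq R$.

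It follows that $|\mu_+|\leq|\mu_0|+2.01|h|$ and $|\mu_-|\geq1.97|h|-|\mu_0|$. The latter implies that $\mu_-^2\geq(1.97h)^2-3.94|\mu_0||h|$. Substituting in \eqref{eqgprime},
\[
g'(t)\leq3\eta+10|\mu_0||h|-5.7h^2\,.
\]
The average of the right-hand side over $[0,R]$, or over $[-R,0]$, is
\[
3\eta+5|\mu_0|R-1.9R^2\leq0.0003+0.0024-0.00304<0\,.
\]
Hence $g(t_0-R)>0>g(t_0+R)$. The number of roots between these points, counted with multiplicity, is odd. It is not $1$, because $g'(t_0)\geq0$. By Lemma~\ref{lemdescartes} it is $3$, and there are no other roots.

At any of these roots, $-6g'\leq0.24$ by \eqref{eqspeed}, and $\delta\geq2.8$ by Lemma~\ref{lemcentre}. For $\theta\in[1,2]$ we thus have $\theta-6\mu\geq0.4$ and $\delta-\theta\geq0.8$. The left-hand side of \eqref{eqtheta} is therefore at most $0.24-0.32<0$. The final claim follows from \eqref{eqKplanar}.
\end{proof}

\subsection{A counterexample with one independent net flux}
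When $m=r+1$ we use a different mechanism. The equilibria may now be far apart, but one of any two has three almost irreversible reactions, and this forces it to be unstable. The sign pattern of minors used below is related to that of the $N$-matrices of linear complementarity theory \cite{KS}.

\begin{lemma}
\label{lemonecycle}
There is a multistationary network of rank three, with three species and four reversible reactions, such that for any rate constants at least one of any two distinct equilibria is unstable.
\end{lemma}

\begin{proof}
For $\rho\in\R^4_+$, let $R(\rho)=\diag(\rho_1,\rho_2,\rho_3)+\rho_4\one\one^\top$.

{\bf Step 1 (choosing matrices).} Let
\[
B_0=\begin{pmatrix}13&-2&-11\\-6&1&5\\-7&1&6\end{pmatrix},\qquad\mbox{so that}\quad B_0\one=0,\quad\adj B_0=\one\one^\top\,.
\]
The polynomial $\det(B_0+R(\rho))$ is affine in each $\rho_i$, has degree three, and has constant term $0$. Its other coefficients are as follows:
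\begin{itemize}
\item $1,1,1,9$ for $\rho_1,\rho_2,\rho_3,\rho_4$;
\item $13,1,6$ for $\rho_2\rho_3,\rho_1\rho_3,\rho_1\rho_2$, and $1,37,22$ for $\rho_1\rho_4,\rho_2\rho_4,\rho_3\rho_4$;
\item $1$ for each product of three distinct $\rho_i$.
\end{itemize}
These fourteen coefficients remain positive for all matrices near $B_0$. The vector $w=(-1,5,-4)$ satisfies $w^\top B_0w=-18$.

For small rational $\beta>0$, obtain $B_1$ from $B_0$ by dividing the first row by $1+\beta$. Then $\ker B_1$ is spanned by $\one$, and $\adj B_1$ is a positive multiple of $\one\,(1+\beta,1,1)$. The vector $\nu=(3,-1,-2)-\frac\beta2\one$ satisfies
\[
\nu\cdot\one<0<\nu\cdot(1+\beta,1,1),\qquad\one\times\nu=w\,.
\]
So we may fix $\beta$ such that the fourteen coefficients are positive for $B_1$, and such that, with $C=B_1$,
\begin{equation}
\label{eqnu}
\nu^\top(\adj C)\,\nu<0,\qquad(\one\times\nu)^\top C\,(\one\times\nu)<0\,.
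\end{equation}
Choose linearly independent rational vectors $\nu_1,\nu_2,\nu_3$ close to $\nu$ which also satisfy \eqref{eqnu}. Let $G$ be an integer matrix whose columns are nonzero multiples of the dual basis vectors. The cross product of any two columns of $G$ is then a nonzero multiple of one of the $\nu_s$. Up to positive factors, the three principal $2\times2$ minors of $G^\top(C+\rho_4\one\one^\top)G$ are
\[
\nu_s^\top(\adj C)\,\nu_s+\rho_4\,(\one\times\nu_s)^\top C\,(\one\times\nu_s),\qquad s=1,2,3\,.
\]
There is thus a neighbourhood $\mathcal U$ of $B_1$ such that these minors are negative for all $C\in\mathcal U$ and all $\rho_4\geq0$.

Let $B=B_1-\zeta I$, where $\zeta>0$ is small and rational. Then $\det B<0$ and $\det B=O(\zeta)$. As the fourteen coefficients are positive, $\det(B+R(\rho))=0$ implies $\rho=O(\zeta)$. We may therefore fix $\zeta$ so that the following holds.
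\begin{itemize}
\item[($*$)] If $(B+R(\rho))d=0$ with $\rho\in\R^4_+$ and $d\neq0$, then the entries of $d$ are all positive or all negative. Moreover, $B+\diag(\rho_1',\rho_2',\rho_3')\in\mathcal U$ whenever $0\leq\rho_i'\leq\rho_i$ for $i=1,2,3$.
\end{itemize}

{\bf Step 2 (the network).} Choose a rational $\varepsilon>0$ so small that $I+\one\one^\top-\varepsilon B$ has positive definite symmetric part. Multiply $G$ by a positive integer so that $\varepsilon BG$ is an integer matrix. Let $\gamma_1,\gamma_2,\gamma_3$ be the rows of $G$, and $\gamma_4=-\gamma_1-\gamma_2-\gamma_3$. Let $y_1,y_2,y_3$ be the rows of $-\varepsilon BG$, and $y_4=0$. Finally, add a common integer vector to all $y_i$ to make all complexes nonnegative. Then $\ker\Gamma$ is spanned by $\one\in\R^4$, and
\[
-\sum_i\gamma_iy_i^\top=\varepsilon\,G^\top BG,\qquad\sum_i\rho_i\gamma_i\gamma_i^\top=G^\top R(\rho)\,G\,.
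\]
Since $\det B<0$, an equilibrium with $j=\one$ and small $v^-$ has $\det K<0$. By Lemma~\ref{lemdegree}, the network is multistationary.

{\bf Step 3 (instability).} Let $x\neq x'$ be equilibria, let $q=\log x'-\log x$, and let $\lambda\one$ be the net flux at $x$. Suppose that $\lambda\leq0$. After reversing the orientation of all reactions, the matrix in Lemma~\ref{lemmean} is
\[
G^\top\big(|\lambda|(I+\one\one^\top-\varepsilon B)+R(\bar\rho)\big)G\,.
\]
This has positive definite symmetric part and so cannot annihilate $q$. Hence $\lambda>0$, and Lemma~\ref{lemmean} gives $\big(B+R(\bar\rho/\lambda\varepsilon)\big)Gq=0$.

By ($*$), the entries $\gamma_1\cdot q$, $\gamma_2\cdot q$, $\gamma_3\cdot q$ of $Gq$ have the same sign. Exchanging $x$ and $x'$ at the outset if necessary, we may assume that they are positive. Then $v_i^-(x)<\bar\rho_i$ for $i=1,2,3$. By ($*$) again, the matrix $K$ at $x$ has the form $\lambda\varepsilon\,G^\top(C+\rho_4\one\one^\top)G$ with $C\in\mathcal U$ and $\rho_4>0$.

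All principal $2\times2$ minors of $K$, and hence of the Jacobian matrix, are therefore negative. So the characteristic polynomial of the Jacobian matrix has a negative coefficient. A monic real polynomial with no root in the open right half-plane has nonnegative coefficients. Thus $x$ is unstable.
\end{proof}

\subsection{Networks for which the implication holds}
Multistability in rank one has been studied in \cite{JS,TX}. We include the short argument for the reversible case.

\begin{lemma}
\label{lemrankone}
Every multistationary reversible network of rank one is bistable.
\end{lemma}

\begin{proof}
Orient the reactions so that $\gamma_i=\sigma_i\gamma$ with $\sigma_i>0$. On a class $\{x_0+t\gamma\}$ containing two equilibria, $\dot t=P-Q$, where $P=\sum\sigma_iv_i^+$ and $Q=\sum\sigma_iv_i^-$. The function $\gamma\cdot\log(x_0+t\gamma)$ increases from $-\infty$ to $\infty$ across the class. So each ratio $v_i^+/v_i^-$ decreases from $\infty$ to $0$. As $P/Q$ takes the value $1$ twice, Lemma~\ref{lemscalar} applies. Multiplying all $k_i^+$ by $c$ gives two stable equilibria.
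\end{proof}

For three reactions, we first treat two species. The three reactions in the next lemma need not be distinct.

\begin{lemma}
\label{lemtwospecies}
Consider a network of rank two with two species and three reversible reactions. Suppose that $\det K(\rho)<0$ for some nonnegative $j\in\ker\Gamma$ and some $\rho\in\R^3_+$. Then the network is bistable.
\end{lemma}

\begin{proof}
Let $w_i$ be $\gamma_i$ rotated through a right angle, and $d_i=w_i^\top K_0w_i$. Then
\begin{equation}
\label{eqdet}
\det K(\rho)=\det K_0+\sum_id_i\rho_i+\sum_{i<l}(w_i\cdot\gamma_l)^2\rho_i\rho_l\,.
\end{equation}

{\bf Case 1: some $d_l<0$.} We make the $l$th reaction fast. Write $w=w_l$, and choose rate constants for which $\xi=0$ is an equilibrium with $w^\top Kw<0$. This is possible by taking $\rho$ small. The function $f(t):=w\cdot F(tw)$ has $f(0)=0$ and $f'(0)>0$. Reorient the reactions so that $\sigma_i:=w\cdot\gamma_i\geq0$. Then
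\[
f=\sum_{\sigma_i>0}\sigma_i(v_i^+-v_i^-)\,,
\]
and $v_i^+/v_i^-$ is a constant multiple of $e^{-\sigma_it}$. By Lemma~\ref{lemscalar}, after changing the rate constants we may assume that $f$ has two zeros $t_1,t_2$ at which $f'<0$.

Now add $\Lambda>0$ to both $k_l^+$ and $k_l^-$. With $F$ still denoting the vector field before this change, the equilibrium conditions become
\[
w\cdot F(\xi)=0,\qquad\Lambda^{-1}\gamma_l\cdot F(\xi)+|\gamma_l|^2e^{y_l\cdot\xi}(1-e^{\gamma_l\cdot\xi})=0\,.
\]
At $\Lambda^{-1}=0$, the points $t_1w$ and $t_2w$ are nondegenerate solutions. For large $\Lambda$ there are therefore equilibria near both points, and at these $\Lambda(1-e^{\gamma_l\cdot\xi})$ is bounded.

At the equilibrium near $t_iw$ we have $K=\Lambda'\gamma_l\gamma_l^\top+K'$, where $\Lambda'\to\infty$, $K'$ is bounded, and $w^\top K'w\to-f'(t_i)>0$. For large $\Lambda$, it follows that $\det K=\det K'+\Lambda'w^\top K'w>0$, and that the Jacobian matrix has negative trace. Both equilibria are stable.

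{\bf Case 2: all $d_i\geq0$.} By \eqref{eqdet}, $\det K_0<0$. This has two consequences. First, all $j_i$ are positive, since otherwise the $\gamma_i$ with $j_i>0$ would be parallel and $K_0$ would be singular. Second, the $y_i$ are affinely independent, since any $\xi$ with $y_1\cdot\xi=y_2\cdot\xi=y_3\cdot\xi$ lies in $\ker K_0$.

Take $k^+=(1+\varepsilon)j$ and $k^-=\varepsilon j$. For small $\varepsilon>0$, the point $\xi=0$ is an equilibrium with $\det K<0$. By Lemma~\ref{lemmean}, every equilibrium has net flux $\lambda j$ for some $\lambda>0$. By \eqref{eqphi}, it has $K=\lambda K(\rho)$ with $\rho_i=j_i\varphi'(\alpha_i)$.

We claim that there is an index $s$ such that, for small $\varepsilon$, $K_{ss}>0$ at all equilibria $\xi\neq0$. If some $w_l$ is parallel to the $s$th coordinate axis, then $(K_0)_{ss}\geq0$ because $d_l\geq0$. In this case $K(\rho)_{ss}>0$ for all $\rho\in\R^3_+$, as some $\gamma_i$ has nonzero $s$th entry.

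Otherwise, no entry of any $\gamma_i$ vanishes, and we take $s=1$. There exists $M$ such that $K(\rho)_{11}>0$ whenever $\max_i\rho_i>M$. Suppose that, along a sequence $\varepsilon\to0$, there are equilibria $\xi\neq0$ with $\max_i\rho_i\leq M$. Then the $\varphi(\alpha_i)$ are bounded. By \eqref{eqphi},
\[
(y_i-y_3)\cdot\xi=\varphi(\alpha_3)-\varphi(\alpha_i)\quad(i=1,2),\qquad\mbox{where}\quad\alpha_i=\log(1+1/\varepsilon)-\gamma_i\cdot\xi\,.
\]
By affine independence, $\xi$ is bounded, and hence all $\alpha_i\to\infty$. Since $\varphi'\to0$ at infinity, $\varphi(\alpha_3)-\varphi(\alpha_i)=o(|\xi|)$. This contradicts affine independence and proves the claim.

Fix such an $\varepsilon$ and perturb the rate constants as in Lemma~\ref{lemdegree}(b). By Lemma~\ref{lemdegree}(a), all equilibria of the perturbed system are close to equilibria of the unperturbed one. Those near $\xi=0$ have $\det K<0$. We thus obtain two equilibria with $\det K>0$ and $K_{ss}>0$. Rescale the species so that $x_s$ is very small at both, leaving the other concentration unchanged. The Jacobian matrix then has negative trace and positive determinant at both.
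\end{proof}

\begin{lemma}
\label{lemthree}
Every multistationary reversible network with $m\leq3$ is bistable. No reversible network with $m=r$ is multistationary.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemrankone}, for the first claim we may assume that $r\geq2$. For both claims we then have $\dim\ker\Gamma\leq1$. Let $x\neq x'$ be equilibria in the same class, and take $j$, $q$ and $\bar\rho$ as in Lemma~\ref{lemmean}. We can write $q=H(x'-x)$, where $H=\diag(h)$ has positive diagonal and $x'-x\in S$.

If $j=0$, then $\sum_i\bar\rho_i(\gamma_i\cdot q)^2=0$, so $q$ is orthogonal to $S$. This is impossible, as $q\cdot(x'-x)>0$. The second claim follows, and we are left with $m=3$ and $r=2$.

The matrix $K(\bar\rho)H$ has image in $S$ and is singular on $S$. Its determinant on $S$ is the sum of its principal $2\times2$ minors. Thus
\[
\sum_{s<s'}h_sh_{s'}\Delta_{ss'}(\bar\rho)=0\,,
\]
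where the $\Delta_{ss'}(\rho)$ are the principal $2\times2$ minors of $K(\rho)$.

Suppose that all $\Delta_{ss'}$ are nonnegative on $\R^3_+$. Then they all vanish at $\bar\rho$. A function which is affine in each variable, and is nonnegative on $\R^3_+$ with a zero there, vanishes identically. But the coefficient of $\rho_i\rho_l$ in $\Delta_{ss'}$ is $(\gamma_{is}\gamma_{ls'}-\gamma_{is'}\gamma_{ls})^2$, and one of these is nonzero as $r=2$. After renumbering the species, we conclude that $\Delta_{12}(\rho)<0$ for some $\rho\in\R^3_+$.

In particular, $S$ projects isomorphically onto the first two coordinates. By Lemma~\ref{lemtwospecies}, the network obtained by deleting all species except $\fX_1$ and $\fX_2$ is bistable.

We restore the other species as in \cite{BBH}. Consider the class on which $x_s=\varepsilon^{-1}+L_s(x_1,x_2)$ for $s\geq3$, where the linear forms $L_s$ describe $S$. Multiply the rate constant of each directed reaction by $\varepsilon^e$, where $e$ is the total coefficient of $\fX_3,\ldots,\fX_n$ in its reactant complex. As $\varepsilon\to0$, the vector field on this class converges in $C^1$, on compact subsets of $\R^2_+$, to that of the two-species network. Both stable equilibria persist.
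\end{proof}

\section{Some corollaries and conclusions}
\label{seccor}

\subsection{Multistationarity which forces oscillation}
Since no equilibrium of $\mN_N$ is stable when there are several, we can ask where its solutions go. We use the theorem of Craciun, Nazarov and Pantea \cite{CNP} that every weakly reversible mass action system on two species is permanent. In particular, each positive forward orbit lies in a compact subset of $\R^2_+$.

\begin{corollary}
For any rate constants at which $\mN_N$ has more than one equilibrium, the $\omega$-limit set of Lebesgue almost every point of $\R^2_+$ is a periodic orbit.
\end{corollary}

\begin{proof}
Let $\phi_T$ denote the flow. Let $A_l$ be the set of points whose forward orbit lies in $[1/l,l]^2$ and whose $\omega$-limit set contains an equilibrium. By permanence and the Poincar\'e--Bendixson theorem, it suffices to show that each $A_l$ has measure zero.

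The $\omega$-limit set of a point of $A_l$ contains no periodic orbit, since it would then equal that orbit. Recurrent points of planar flows are equilibria or periodic. By the Poincar\'e recurrence theorem, every invariant probability measure on this $\omega$-limit set is therefore supported on equilibria.

By Theorem~\ref{thmplanar}, there are finitely many equilibria, and the divergence of the vector field is positive at each. So the time average of the divergence along the orbit has positive lower limit. By Liouville's formula, $\det D\phi_T\to\infty$ pointwise on $A_l$. On the other hand, $\int_{A_l}\det D\phi_T$ is the area of $\phi_T(A_l)$, which is at most $l^2$. Fatou's lemma completes the proof.
\end{proof}

\subsection{Mass-conserving networks}
The phenomenon does not depend on the network creating or destroying matter.

\begin{corollary}
There is a multistationary network of four reversible reactions on three species, in which every reaction preserves the number of molecules, with the following property: whenever a class contains more than one equilibrium, all equilibria are unstable.
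\end{corollary}

\begin{proof}
Add to each complex of $\mN_N$ enough copies of a new species $\fX_3$ to bring its molecularity to $50N$. The new rates are $x_3^{50N}$ times the old rates evaluated at $(x_1/x_3,x_2/x_3)$. So the equilibria in each class $x_1+x_2+x_3=\mbox{const}$ are in bijection with those of $\mN_N$.

By \eqref{eqK}, the diagonal entries of the new matrix $K$ are $x_3^{50N}$ times $K_{11}$, $K_{22}$ and $K_{11}+K_{12}+K_{21}+K_{22}$, where these denote entries of the old matrix. If there are multiple equilibria, all three are negative, by \eqref{eqKplanar} and by \eqref{eqtheta} with $\theta=1$, $2$ and $3/2$. The Jacobian matrix thus has positive trace. As its image lies in $S$, this is also its trace on $S$.
\end{proof}

\subsection{Closing remarks}
The stoichiometric coefficients in our examples are large. We have not tried to minimise them, as their size serves to keep the estimates short. Some molecularity beyond two is, however, needed for the mechanism of Theorem~\ref{thmplanar}. Summing over directed reactions with rate $v$, reactant complex $y$ and reaction vector $\gamma$, at an equilibrium we have $K_{ss}=\sum v\,\gamma_s(1-y_s)$. If all complexes are at most bimolecular, every term of this sum is nonnegative, so the Jacobian matrix cannot have positive trace. The mechanism of Lemma~\ref{lemonecycle} uses higher minors and is not excluded by this observation. Whether every multistationary reversible \emph{bimolecular} network is bistable is not decided by the results here.

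\end{document}
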